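\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{An elementary construction of injective Tauberian operators
on $L_1$ with dense range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evaluate a function at the four rows of a random sign matrix whose columns sum
to zero, and add the results. Parseval's identity shows that this defines a
Tauberian operator on $L_1$, and the operator annihilates the Rademacher
functions. This gives a short proof of the theorem of Johnson, Nasseri,
Schechtman and Tkocz that $L_1(0,1)$ carries an injective Tauberian operator
whose range is dense and proper.
\end{abstract}

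\section{Introduction}

An operator $T:X\to Y$ between real or complex Banach spaces is
\emph{Tauberian} if $z\in X^{**}$ and $T^{**}z\in Y$ force $z\in X$. Gonz\'alez
and Mart\'inez-Abej\'on showed that an operator defined on $L_1(0,1)$ is
Tauberian exactly when it is bounded below on the functions supported by any
sufficiently small set (see \cite{gm} and \cite[Chapter 4]{gon}). They asked
\cite[Problem 1]{gon} whether a Tauberian operator from $L_1$ into itself must
have closed range and finite dimensional null space.

Johnson, Nasseri, Schechtman and Tkocz \cite{jnst} showed that both properties
can fail, and deduced that $\ell_\infty$ has an injective operator whose range
is dense and proper. Their starting point is a theorem from compressed sensing
\cite{bgiks} on adjacency matrices of lossless expanders. They take an
ultraproduct of these matrices, restrict it to a separable sublattice, and make
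two nuclear perturbations.

Recently Nasseri \cite{nas} found an explicit Tauberian operator with infinite
dimensional null space, and his paper is the closest to this note. On the Cantor
group he considers $Df=f(x)+f(y)-f(z)-f(w)$, where $z,w$ come from independent
points $x,y$ by exchanging a random set of coordinates. (He traces this
expression to work in property testing by Dinur and Golubev and by Bogdanov and
Prakriya.) He uses hypercontractivity to show that two of the four points rarely
fall into the same small set. From this he derives a tail estimate and then, by
truncation and an $L_{5/4}$ estimate, that $D$ has closed range. Thus the
quotient of $L_1$ by the Rademacher span embeds into $L_1$, a further result
which is neither used nor reproved here.

We prove the theorems of \cite{jnst} without expanders, ultraproducts or
hypercontractivity. Like Nasseri, we evaluate $f$ at four correlated points,
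compute with Walsh functions, and compare one value with the other three. What
is new is that every two of our points are \emph{negatively} correlated, and
that the Walsh expansion is applied to $|f|^{1/2}$. The whole estimate (Lemma
\ref{estimate}) then comes down to the triangle inequality and Parseval's
identity. Moreover, the images of the Walsh functions are orthogonal, so a single
perturbation makes the operator injective and its range dense. Beyond basic
functional analysis, the only result quoted in the proofs of the two theorems is
the Yosida--Hewitt decomposition of $L_\infty^*$.

\section{The examples}

The first lemma is one half of the criterion of Gonz\'alez and
Mart\'inez-Abej\'on. To keep the note self-contained we derive it from the
Yosida--Hewitt theorem \cite{yh}, which says the following. If $\mu$ is a
probability, then every $z\in L_\infty(\mu)^*$ is a sum $g+s$, where
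$g\in L_1(\mu)$ and there are sets $F$ of arbitrarily small measure such that
$s(\varphi)=s(\varphi 1_F)$ for all $\varphi\in L_\infty(\mu)$.

\begin{lm}\label{criterion}
Let $\mu$ be a probability, $T:L_1(\mu)\to Y$ an operator, and $\delta>0$. If
$T$ is bounded below on $L_1(F)$ whenever $\mu(F)\le\delta$, then $T$ is
Tauberian.
\end{lm}

\pf Suppose $T^{**}z\in Y$, and take $g$, $s$, $F$ as above with
$\mu(F)\le\delta$. Then $s$ belongs to $L_1(F)^{**}$, and
$y:=T^{**}s=T^{**}z-Tg$ belongs to $Y$. Let $U$ be the restriction of $T$ to
$L_1(F)$. The vector $y=U^{**}s$ annihilates the null space of $U^*$, and $U$ has
closed range, so $y=Uf$ for some $f\in L_1(F)$. Since $U$ is bounded below,
$U^{**}$ is injective. Hence $s=f$ and $z\in L_1(\mu)$. \qed

Now we define the operator. Let $\mu$ be the uniform probability on
$\Delta=\{-1,1\}^\N$. For finite $A\subset\N$, let $w_A(x)=\prod_{n\in A}x(n)$ be
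the Walsh function and put $\hat f(A)=\int fw_A\,d\mu$. The Rademacher functions
are $r_n=w_{\{n\}}$.

Let $\Omega$ be the space of $4\times\N$ matrices in which each column has two
entries $1$ and two entries $-1$. Choose the columns independently and uniformly
from the six possibilities, and write $\E$ for the expectation. Expansions in
base $2$ and base $6$ identify $L_1(\Delta)$ and $L_1(\Omega)$ isometrically with
$L_1(0,1)$, so it is enough to construct operators from the first space to the
second. Each of the rows $X_1,\dots,X_4$ of the random matrix has distribution
$\mu$. Therefore
\[
 Tf:=f(X_1)+f(X_2)+f(X_3)+f(X_4)
\]
defines an operator $T:L_1(\Delta)\to L_1(\Omega)$ of norm at most $4$.

If $i\ne j$, the entries $X_i(n)$ and $X_j(n)$ agree in two of the six possible
columns, so $\E X_i(n)X_j(n)=-1/3$. As the columns are independent and every
entry has mean zero,
\begin{equation}\label{walsh}
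 \E\, w_A(X_i)w_B(X_j)=
 \begin{cases}(-1/3)^{|A|}&\text{if }A=B,\\ 0&\text{if }A\ne B\end{cases}
 \qquad(i\ne j).
\end{equation}

\begin{lm}\label{estimate}
If $f\in L_1(\Delta)$ vanishes off a set $F$ with $\mu(F)\le 1/8$, then
$\|Tf\|_1\ge\|f\|_1$.
\end{lm}

\pf Any scalars $a_1,\dots,a_4$ satisfy
\begin{equation}\label{scalar}
 \Big|\sum_i a_i\Big|\ge\sum_i|a_i|-\sum_{i\ne j}|a_ia_j|^{1/2},
\end{equation}
where the last sum runs over the twelve ordered pairs. Indeed, if $a_1$ has the
largest modulus, then the left side is at least
$\sum_i|a_i|-2\sum_{j>1}|a_j|$, and $|a_j|\le|a_1a_j|^{1/2}$.

Put $g=|f|^{1/2}$. Then $\|g\|_2^2=\|f\|_1$, and
$\hat g(\emptyset)^2\le\mu(F)\|f\|_1$ by the Cauchy--Schwarz inequality. For
nonempty $A$ we have $(-1/3)^{|A|}\le 1/9$. So (\ref{walsh}) and Parseval's
identity give, for $i\ne j$,
\begin{equation}\label{mixing}
 \E\, g(X_i)g(X_j)=\sum_A(-1/3)^{|A|}\hat g(A)^2
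 \le\Big(\frac18+\frac19\Big)\|f\|_1\le\frac14\|f\|_1 .
\end{equation}
Taking expectations in (\ref{scalar}) with $a_i=f(X_i)$, we get
$\|Tf\|_1\ge 4\|f\|_1-3\|f\|_1$. \qed

This already answers the question of Gonz\'alez and Mart\'inez-Abej\'on.

\begin{thm}[\cite{jnst}]\label{kernel}
Some Tauberian operator from $L_1(0,1)$ into itself has a null space of infinite
dimension.
\end{thm}

\pf The operator $T$ is Tauberian by Lemmas \ref{criterion} and \ref{estimate},
and $Tr_n=0$ for every $n$ because the $n$th column sums to zero. \qed

As in \cite{jnst}, the main theorem follows by a nuclear perturbation. Here we
simply send the Rademacher functions to the directions that $T$ misses.

\begin{thm}[\cite{jnst}]\label{main}
Some Tauberian operator from $L_1(0,1)$ into itself is injective and has dense
range, but is not surjective.
\end{thm}

\pf By (\ref{walsh}), the functions $Tw_A$ are orthogonal in $L_2(\Omega)$ and
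\[
 \|Tw_A\|_2^2=4+12(-1/3)^{|A|},
\]
which is zero only when $|A|=1$. Let $W_n$ be the $6^n$-dimensional space of
functions of the first $n$ columns. The constant $Tw_\emptyset=4$ spans $W_0$.
If $\max A=n$, then $Tw_A$ lies in $W_n\ominus W_{n-1}$, because each $X_i(n)$
has mean zero and is independent of the earlier columns. There are
$2^{n-1}<6^n-6^{n-1}$ such sets $A$. Thus we can complete the nonzero $Tw_A$ with
$\max A=n$ to an orthogonal basis of $W_n\ominus W_{n-1}$ by adding a finite,
nonempty set of real functions. List the functions added at all levels as
$h_1,h_2,\dots$, scale them so that $\|h_k\|_1=1$, and define
\[
 Sf:=Tf+\sum_{k=1}^\infty 2^{-k}\hat f(\{k\})\,h_k .
\]
Since $S-T$ is compact, $(S-T)^{**}$ takes its values in $L_1(\Omega)$. So $S$,
like $T$, is Tauberian.

We have $Sr_k=2^{-k}h_k$, and $Sw_A=Tw_A$ when $|A|\ne1$. Hence the functions
$Sw_A$ are nonzero, bounded and orthogonal, and they span $\bigcup_nW_n$. In
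particular $S$ has dense range. The identity
\[
 \E\,(Sf\cdot Sw_A)=\hat f(A)\,\|Sw_A\|_2^2
\]
holds when $f$ is a Walsh function, and so by linearity and continuity for all
$f\in L_1(\Delta)$. If $Sf=0$, it shows that all Walsh coefficients of $f$
vanish, so $S$ is injective. Finally $\|r_k\|_1=1$ and $\|Sr_k\|_1=2^{-k}$, so by
the open mapping theorem $S$ is not surjective. \qed

For completeness we recall how the application to $\ell_\infty$ is deduced in
\cite{jnst}.

\begin{co}[\cite{jnst}]
The space $\ell_\infty$ admits an injective operator whose range is dense and
proper. It also contains two isometric copies of itself which intersect in
$\{0\}$ and whose sum is dense and proper.
\end{co}

\pf Regard $S$ as an operator on $L_1(0,1)$. If $S^{**}z=0$, then $z\in L_1$
since $S$ is Tauberian, and so $z=0$. Thus $S^*$ has norm dense range. It is
injective because $S$ has dense range, and it is not onto because $S$ is not
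bounded below. By Pe\l czy\'nski's theorem that $L_\infty(0,1)$ is isomorphic to
$\ell_\infty$ \cite[Theorem 4.3.10]{ak}, there is an operator $V$ on
$\ell_\infty$ with the same three properties, and we may assume $\|V\|\le1$. The
graph of $V$ and $\ell_\infty\oplus\{0\}$ are then isometric copies of
$\ell_\infty$ in $\ell_\infty\oplus_\infty\ell_\infty=\ell_\infty$. They
intersect in $\{0\}$, and their sum is $\ell_\infty\oplus V\ell_\infty$. \qed

We end with a comment on the role of the sign. Inequality (\ref{mixing}) is the
usual one-sided form of the expander mixing lemma (cf.\ \cite{ac}), applied to
the noise operator with parameter $-1/3$ (see \cite[Chapter 2]{od}). Bounding the
loss from collisions on a small set is also the idea behind the estimate in
\cite{bgiks}. The null space of $T$ comes from the eigenvalue $-1/3$ of the noise
operator, whereas an upper bound for $\E\,g(X_i)g(X_j)$ sees only its positive
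eigenvalues, and on functions of mean zero these are at most $1/9$. For Nasseri's
operator $D$, eight of the twelve ordered pairs have correlation $+1/2$. The same
computation then gives at best $4-8\cdot\frac12=0$, which is why a finer tool such
as hypercontractivity is called for there.

\end{document}
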